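\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pr}[1]{\mathbf{#1}}

\title{A Short Proof of Fast Polynomial Evaluation\\ with Rational Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horner's rule spends $n-1$ multiplications on a monic polynomial of degree $n$.
Ahle and Knudsen recently proved that, in characteristic zero or $p>n$, rational
preprocessing brings this down to $\lfloor n/2\rfloor+1$, with
$\frac54n+O(\log^2 n)$ additions and logarithmic height.
We give a short, self-contained proof of their theorem with all of its bounds.

In place of explicit decoders, we differentiate with respect to each parameter and
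check that the derivatives have degrees $0,1,\dots,n-1$ and invertible integer leading
coefficients. The coefficient map is then triangular. The construction also needs fewer
gadgets, and the bounds on additions and height come out slightly better.
\end{abstract}

\section{Introduction}

A polynomial that will be evaluated many times is worth preparing in advance. For a
monic polynomial
\[
  P=x^n+c_{n-1}x^{n-1}+\dots+c_0,
\]
Horner's rule needs no preparation and takes $n-1$ multiplications. With preparation,
about half of them can be saved. For instance,
\[
  x^4+2x^3+4x^2+2x+7=(y+x+3)(y-x+1)+4,\qquad y=x(x+1),
\]
takes two.

The classical schemes of Motzkin~\cite{Mot55} and Belaga~\cite{Bel58} reach about $n/2$
multiplications, but their constants are found by solving algebraic equations. Rabin and
Winograd~\cite{RW72} used only field operations in the preparation, at the price of
$O(\log n)$ further multiplications. Ahle and Knudsen~\cite{AK26} removed this overhead.
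Their proof, the only one we know of, fills three long appendices, mostly with
procedures that recover the parameters of the circuit from the coefficients of its
output.

\paragraph{Main Results.}
We reprove their theorem (Theorem~\ref{thm:main}) without relying on any of their
lemmas. Our circuits are a pared-down version of theirs, and the proof is shorter for
three reasons.
\begin{itemize}
\item \textbf{Derivatives replace decoders.} To show that a circuit can be inverted, we
  find the leading term of one derivative per parameter. The chain rule takes the place
  of the compatible-pair calculus, the closure lemmas and the boundary corrections
  of~\cite{AK26}.
\item \textbf{Subcircuits are filled in last.} We first treat every subcircuit of odd
  degree as a generic monic polynomial. Its dependence on the rest of the circuit then
  plays no part in the analysis.
\item \textbf{Fewer gadgets.} One lemma supplies the subcircuits of every odd degree.
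  The general fill construction, the perturbed recursion and the barred gadgets
  of~\cite{AK26} are not needed. Their two outer induction steps become one formula, and
  their recurrences for additions become one table.
\end{itemize}

\section{Polynomial Evaluation with \texorpdfstring{$\lfloor n/2\rfloor+1$}{floor(n/2)+1} Multiplications}

We use the model of~\cite{AK26}. A circuit over a field $\F$ has an input $x$ and
parameters $\theta\in\F^d$, and its gates add, subtract and multiply. Multiplying by a
fixed element of $\F$ is free. Every other product counts as a multiplication, and every
sum or difference as an addition. The \emph{height} is the largest number of
multiplications on a path.

An \emph{evaluation scheme} of degree $n$ is a circuit whose output is monic of degree
$n$ in $x$ for every $\theta$. Its \emph{coefficient map} sends $\theta$ to
$(c_0,\dots,c_{n-1})$. The scheme has \emph{rational preprocessing} if this map has a
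rational right inverse.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $L=\lceil\log_2n\rceil$, and let $\F$ have characteristic $0$ or $p>n$.
Some evaluation scheme of degree $n$ over $\F$ has at most $\lfloor n/2\rfloor+1$
multiplications, at most
\[
  \min\Bigl\{2n,\ \tfrac54n+4L^2\Bigr\}
\]
additions, and height at most $2L$. It has $n$ parameters, and its coefficient map has a
two-sided polynomial inverse. In particular it has rational preprocessing that is defined
for every monic polynomial of degree $n$.
\end{theorem}

This contains \cite[Theorem~1]{AK26}, where the addition bound is
$\min\{2n,\frac54n+6L^2+1\}$ and the height bound is $2L+4$ for odd $n$ and $2L+5$ for
even $n$.

\subsection{Intuition and Construction Outline}

\paragraph{A warm-up: degree $5$.}
A difference of squares $A^2-B^2=(A+B)(A-B)$ costs one multiplication. So
\[
  y=x(x+a),\qquad z=(y+\alpha)^2-(x+\beta)^2+\gamma,\qquad P=xz+(z+\rho)
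\]
costs three. The derivatives of $P$ with respect to $\rho,\gamma,\beta,\alpha,a$ are
\[
  1,\quad x+1,\quad -2(x+1)(x+\beta),\quad 2(x+1)(y+\alpha),\quad 2x(x+1)(y+\alpha).
\]
They have degrees $0,1,2,3,4$, which we call the \emph{positions} of the parameters.
Hence $c_4$ determines $a$, then $c_3$ determines $\alpha$, and so on, dividing only
by~$2$. In general we must arrange that the positions are $0,\dots,n-1$, each occurring
once.

\paragraph{Blocks and pairs.}
Replacing a parameter by a generic monic polynomial of odd degree $s$ fills $s$
consecutive positions, and will cost $(s-1)/2$ multiplications. To make the gaps between
positions odd, we run two copies of a computation and output $xF^{(1)}+F^{(2)}$. The
parameters of the two copies then sit one position apart.

\paragraph{The construction.}
Given a quadratic and a quartic, repeated squaring yields every odd degree
(Appendices~\ref{sec:known}--\ref{sec:odd}). It remains to make the quadratic and the
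quartic carry their share of the parameters. For $n\equiv1\pmod4$ they do so as in the
warm-up. For $n\equiv3\pmod4$ we take them from a smaller instance
(Appendix~\ref{sec:induction}).

\subsection{Related Work}

\paragraph{Polynomial evaluation with preprocessing.}
Pan~\cite{Pan66} and Knuth~\cite[\S4.6.4]{Knu97} survey the classical schemes and lower
bounds. The quartic $z$ above is a form of Motzkin's. Lemma~\ref{lem:known} is the
recursion of Rabin and Winograd~\cite{RW72}, and it is the source of the constant
$\frac54$.

\paragraph{The construction of Ahle and Knudsen.}
The following all come from~\cite{AK26}: the splitting $xF^{(1)}+F^{(2)}$, the recursion
of Appendix~\ref{sec:T} with its shared gate, the outer differences of squares, and the
special circuits of degrees $15$, $27$ and $31$. Our septic is a variant of theirs. For
even $k$, our gadget of degree $4k+3$ is essentially one of theirs too. We observe that
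it also works for odd $k$, which is what makes the barred gadgets unnecessary. Unlike
theirs, our proof has not been checked by machine.

\paragraph{Triangular maps.}
That triangular polynomial maps are invertible is classical; see~\cite{Ess00}. Ahle and
Knudsen draw the sparsity pattern of their Jacobian as an illustration, but do not argue
from it in the upper bound.

\section{Open Problems}

Two questions from~\cite{AK26} are not touched by our argument: whether the same
multiplication count is possible in characteristic~$2$, and whether it is compatible with
$n+o(n)$ additions. It would also be interesting to find a recursion that needs no
special circuits at degrees $15$, $27$ and $31$.

\appendix

\section{Derivative Calculus}

Fix $n$ and $\F$ as in Theorem~\ref{thm:main}. All constants in our circuits are
integers, so we compute over $\mathbb Z$. Degrees are degrees in $x$.

\paragraph{Templates.}
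For odd $s\ge3$, a \emph{block} $B_s$ is a monic polynomial of degree $s$ whose $s$ lower
coefficients are fresh parameters. The block $B_1$ is a single fresh parameter. A
\emph{template} is a circuit that may use blocks as inputs. A circuit or template may also
use \emph{given} monic polynomials, whose lower coefficients are indeterminates but not
parameters. We call it \emph{invertible} if its coefficient map has a two-sided inverse
over $\F$ that is polynomial in the coefficients of the output and of the given
polynomials.

\begin{definition}
A \emph{pivot} is a nonzero integer with no prime factor larger than $n$. A parameter
$\theta$ has \emph{position} $j$ in $P$ if $\partial_\theta P$ has degree $j$ and its
leading coefficient is a pivot. A set of parameters \emph{fills} an interval of integers
if their positions run through that interval, each value occurring once.
\end{definition}

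\begin{lemma}[Triangularity]\label{lem:tri}
A template whose output is monic of degree $s$, and whose parameters fill $[0,s)$, is
invertible.
\end{lemma}
\begin{proof}
Let $\theta_j$ have position $j$ and pivot $\lambda_j$, and let $c_j$ be the coefficient
of $x^j$. Then $\partial c_j/\partial\theta_i=0$ for $i<j$, and
$\partial c_j/\partial\theta_j=\lambda_j$. Since we work over $\mathbb Z$, this means
\[
  c_j=\lambda_j\theta_j+f_j(\theta_{j+1},\dots,\theta_{s-1})
\]
for a polynomial $f_j$, which may involve the given coefficients. These identities remain
true over $\F$, where every $\lambda_j$ is nonzero. Solve them for
$\theta_{s-1},\dots,\theta_0$ in turn.
\end{proof}

\begin{lemma}[Filling in blocks]\label{lem:fill}
In an invertible template, replace the blocks $B_s$ with $s\ge3$, one after another, by
invertible circuits of the same degrees. Suppose that the polynomials given to each
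replacement are wires that do not depend on its own block or on a later one. Then the
resulting circuit is invertible.
\end{lemma}
\begin{proof}
Consider the map from the new parameters to those of the template. It is the identity
outside the blocks. Once the earlier blocks have been inverted, the polynomials given to
the next replacement are known, so that block can be inverted too. Thus the map has a
two-sided polynomial inverse. Compose it with the inverse for the template.
\end{proof}

\paragraph{Pairs.}
Bold letters denote pairs $\pr F=(F^{(1)},F^{(2)})$ of polynomials. All operations are
componentwise, and a polynomial $F$ also stands for the pair $(F,F)$. A statement about
the degree or leading coefficient of a pair applies to both components. A parameter has
\emph{position} $j$ in $\pr F$ if $x\,\partial F^{(1)}$ and $\partial F^{(2)}$ both have
degree at most $j$, and the coefficient of $x^j$ in their sum is a pivot. For even
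$r\ge2$ and odd $s\ge3$ put
\[
  \pr Q_r=(B_{r-1},\ \sigma),\qquad \pr D_s=(B_s,\ B_s+\sigma),
\]
with $\sigma$ a parameter and the same block in both components of $\pr D_s$. The
parameters of $\pr Q_r$ fill $[0,r)$, and those of $\pr D_s$ fill $[0,s]$. Each time one
of these symbols appears in a construction, its parameters are fresh.

\begin{lemma}[Moving positions]\label{lem:shift}
Let $\theta$ have position $j$ in $\pr F$, and write $\partial=\partial_\theta$.
\begin{enumerate}
\item[(a)] Suppose $\partial\pr G=\pr M\,\partial\pr F+\pr R$, where $\pr M$ has degree
  $f$ and a pivot as leading coefficient, and $\deg\pr R\le f-2$. Then $\theta$ has
  position $j+f$ in $\pr G$.
\item[(b)] $\theta$ has position $j$ in $xF^{(1)}+F^{(2)}$, in
  $(x+\sigma)F^{(1)}+F^{(2)}$ for a fresh $\sigma$, and in the pair
  $(F^{(1)},F^{(1)}+F^{(2)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), multiplying by $\pr M$ raises both degree bounds by $f$ and multiplies both top
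coefficients by the same pivot, while $xR^{(1)}$ and $R^{(2)}$ have degree less than $f$.
For (b), note that $\deg\partial F^{(1)}<j$.
\end{proof}

\paragraph{Error terms.}
We write $\E(d)$ for any pair of degree at most $d$ whose coefficients of $x^d$ and
$x^{d-1}$ involve no parameter. Then
\[
  \E(d)+\E(d)=\E(d),\qquad \E(d)\,\E(d')=\E(d+d'),\qquad \deg\partial_\theta\E(d)\le d-2 .
\]
Every $\E(d-1)$ is an $\E(d)$, and so is every pair of degree at most $d-2$. Also
$\pr Q_r=\E(r)$.

\section{Construction Details}

\subsection{Known-powers gadgets}\label{sec:known}

\begin{lemma}[Rabin--Winograd]\label{lem:known}
Let $s=2^j-1\ge3$. Given monic $H_2,H_4,\dots,H_{2^{j-1}}$ with $\deg H_h=h$, there is an
invertible circuit of degree $s$ with $M=(s-1)/2$ multiplications and $(5M+1)/2$
additions. If each $H_h$ has height at most $\log_2h$, the output has height at most $j$.
\end{lemma}
\begin{proof}
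Let $h=2^{j-1}$ and output $P=(H_h+\gamma)W+C$. If $s=3$, take $W=x+\alpha$ and
$C=\beta$. Otherwise let $W$ and $C$ be two independent circuits of degree $h-1$. For any
monic $P$ of degree $s$ there is exactly one solution: $W$ is the quotient of $P$ by
$H_h$, the coefficient of $x^{h-1}$ in the remainder $R=\gamma W+C$ determines $\gamma$,
and $C=R-\gamma W$. These steps are polynomial, since $H_h$ is monic. The numbers of
multiplications and additions start at $(1,3)$ and follow $(M,A)\mapsto(2M+1,2A+2)$. Each
level adds one to the height bound.
\end{proof}

\subsection{The $T$ recursion}\label{sec:T}

Let $y$ be a given monic quadratic. Let $H$ be a monic quartic whose coefficient of $x^3$
involves no parameter, and let $\rho$ be a fresh parameter. Put $\pr H_2=y$ and
$\pr H_4=(H,H+\rho)$. For $k\ge1$ and a power of two $h\ge4$, we build a pair
$\pr T_{k,h}$ from $\pr H_2,\pr H_4,\dots,\pr H_h$. Put $\pr T_{1,h}=\pr H_h$. For
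$k\ge2$ let $m=\lfloor k/2\rfloor$ and take the \emph{step}
\[
  \pr H_{2h}=(\pr H_h+\pr U)^2-\pr V^2+\pr W,\qquad
  \pr T_{k,h}=\pr F\,\pr T_{m,2h}+\pr C,
\]
with the following ingredients, where $u,v$ are fresh parameters:
\[
\begin{array}{l|ccccc}
 & \pr U&\pr V&\pr W&\pr F&\pr C\\ \hline
k\text{ even} & 0&\pr H_{h/2}+\pr Q_{h/2}&\pr Q_{h/2}&1&0\\
k\text{ odd},\ h\ge8 & \pr H_{h/2}+\pr Q_{h/2}&\pr H_{h/4}+\pr Q_{h/4}&\pr Q_{h/4}
   &\pr H_h-2m\pr U&\pr Q_h\\
k\text{ odd},\ h=4 & (y+u,\ y+u-\rho)&x+v&\pr Q_2&\pr H_4-2m\pr U&\pr Q_4
\end{array}
\]

\begin{lemma}\label{lem:T}
Suppose $kh\le n$.
\begin{enumerate}
\item[(a)] $\pr T_{k,h}=\pr H_h^k+\E((k-1)h)$, and this pair is monic of degree $kh$.
\item[(b)] The parameters introduced in building $\pr T_{k,h}$ fill $[0,(k-1)h)$ in it.
\item[(c)] A parameter with position $j$ in $\pr H_h$ has position $j+(k-1)h$ in
  $\pr T_{k,h}$.
\end{enumerate}
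\end{lemma}
\begin{proof}
Write $\pr H=\pr H_h$. We first check, by induction on $h$, that $\pr H$ is monic of
degree $h$ and is an $\E(h)$. This holds for $h=2,4$. In each row of the table
$\pr U=\E(h/2)$, and both $\pr V^2$ and $\pr W$ are $\E(h)$; in the last row this uses
$\deg\pr V^2=2$. So
\begin{equation}\label{eq:H}
  \pr H_{2h}=\pr H^2+2\pr U\pr H+\E(h),
\end{equation}
which completes the check.

Now we induct on $k$, the case $k=1$ being trivial. Let $k\ge2$, $b=(k-2)h$ and
$\Phi=\pr F\,\pr H_{2h}^m$. For both parities of $k$ we have $\deg\pr F+2h(m-1)=b$ and
$\pr C=\E(b)$. Hence (a) for $\pr T_{m,2h}$ gives
\begin{equation}\label{eq:Phi}
  \pr T_{k,h}=\Phi+\E(b).
\end{equation}

\emph{Parts (a) and (c).} By \eqref{eq:H} and the binomial theorem,
\[
  \pr H_{2h}^m=\pr H^{2m}+2m\pr U\pr H^{2m-1}+\E((2m-1)h).
\]
For even $k$ the middle term is zero. For odd $k$, the terms linear in $\pr U$ cancel when
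we multiply by $\pr F=\pr H-2m\pr U$, and $\pr U^2\pr H^{2m-1}=\E(2mh)$. Either way
$\Phi=\pr H^k+\E((k-1)h)$, and (a) follows from \eqref{eq:Phi}. Part (c) follows from (a)
and Lemma~\ref{lem:shift}(a) with $\pr M=k\pr H^{k-1}$.

\emph{Part (b).} A parameter introduced in $\pr W$, $\pr V$ or $\pr U$ occurs in just one
of the three. By the chain rule, $\partial\Phi$ is $\partial\pr W$, $\partial\pr V$ or
$\partial\pr U$ times the following multiplier:
\[
\begin{array}{c|l|l|c}
 &\text{multiplier}&\text{degree}&\text{leading coefficient}\\ \hline
\pr W& m\,\pr F\,\pr H_{2h}^{m-1}& b& m\\
\pr V& -2m\,\pr V\,\pr F\,\pr H_{2h}^{m-1}& b+\deg\pr V& -2m\\
\pr U\ (k\text{ odd})& 2m\,\pr H_{2h}^{m-1}\bigl(\pr F(\pr H+\pr U)-\pr H_{2h}\bigr)
   & b+h/2& -2mk
\end{array}
\]
For the last row, $\pr F=(\pr H+\pr U)-k\pr U$ gives
\[
  \pr F(\pr H+\pr U)-\pr H_{2h}=-k\pr U(\pr H+\pr U)+\pr V^2-\pr W,
\]
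which has degree $3h/2$ and leading coefficient $-k$. The error term in \eqref{eq:Phi}
has derivative of degree at most $b-2$, so Lemma~\ref{lem:shift}(a) applies. The
resulting positions in $\pr T_{k,h}$ are $b$ plus the following:
\[
\begin{array}{l|ccc}
 &\pr W&\pr V&\pr U\\ \hline
k\text{ even}&[0,h/2)&[h/2,h)&\\
k\text{ odd},\ h\ge8&[0,h/4)&[h/4,h/2)&[h/2,h)\\
k\text{ odd},\ h=4&0,1&2&3
\end{array}
\]
(In the last row $v$ has position $1$ in $\pr V$, and $u$ has position $1$ in $\pr U$.)
So these parameters fill $[b,b+h)=[b,(k-1)h)$.

By induction, the parameters of the later steps fill $[0,2h(m-1))$ in $\pr T_{m,2h}$. For
even $k$ this is $[0,b)$. For odd $k$ the factor $\pr F$ moves it to $[h,b)$, and $\pr C$
fills $[0,h)$.
\end{proof}

\paragraph{Cost.}
Fill in the blocks step by step using Lemma~\ref{lem:known}. A step at level $h$ needs
only the first components of $\pr H_2,\dots,\pr H_{h/2}$, so the order required by
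Lemma~\ref{lem:fill} is respected. Now $\pr Q_r$ costs $r/2-1$ multiplications. An even
step costs $2+2(h/4-1)=h/2$, and an odd step with $h\ge8$ costs
\[
  4+(h/4-1)+2(h/8-1)+(h/2-1)=h .
\]
In the odd step with $h=4$, each of $\pr H_4+\pr U$ and $\pr V$ has two equal components.
So one product serves both components of $\pr H_8$, and the step costs $1+2+1=h$ as well.
By induction $\pr T_{k,h}$ costs $(k-1)h/2$ multiplications.

\subsection{Odd-degree gadgets}\label{sec:odd}

A \emph{Motzkin quartic} is $(y+\alpha)^2-(x+\beta)^2+\gamma$ with fresh
$\alpha,\beta,\gamma$. It costs one multiplication, its coefficient of $x^3$ is twice the
coefficient of $x$ in $y$, and $\gamma,\beta,\alpha$ have positions $0,1,2$ in it. For
$k\ge1$ and a given monic quartic $z$, define
\begin{align*}
  \pr S_{4k}&=\pr T_{k,4},&&\text{with $H$ a Motzkin quartic},\\
  \pr S_{4k+2}&=(y+\pr Q_2)\,\pr T_{k,4}+\pr Q_2,&&\text{with $H=z+\gamma$ for a fresh $\gamma$}.
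\end{align*}

\begin{lemma}\label{lem:odd}
For even $e$ with $4\le e<n$, the pair $\pr S_e$ is monic of degree $e$, its parameters
fill $[0,e)$, and it costs $e/2-1$ multiplications.

For odd $s$ with $3\le s\le n$, there is an invertible circuit of degree $s$, given $y$
and $z$, with $(s-1)/2$ multiplications. If $s\equiv1\pmod4$, it does not use $z$ and it
contains a Motzkin quartic.
\end{lemma}
\begin{proof}
If $e=4k$, then $\rho,\gamma,\beta,\alpha$ fill $[0,4)$ in $\pr H_4$, so by
Lemma~\ref{lem:T} all parameters fill $[0,4k)$. The cost is $1+2(k-1)$.

If $e=4k+2$, then $\rho,\gamma$ fill $[0,2)$ in $\pr H_4$, so the parameters of
$\pr T_{k,4}$ fill $[0,4k-2)$ in it. By Lemma~\ref{lem:shift}(a) they fill $[2,4k)$ in
$\pr S_e$, and the first $\pr Q_2$ fills $[4k,4k+2)$. The second $\pr Q_2$ fills $[0,2)$.
The cost is $2(k-1)+2$.

For $s=3$ use Lemma~\ref{lem:known}. For $s=e+1\ge5$ output
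$(x+\sigma)S_e^{(1)}+S_e^{(2)}$. The fresh parameter $\sigma$ has position $e$, and the
others keep their positions by Lemma~\ref{lem:shift}(b). Apply Lemmas~\ref{lem:tri}
and~\ref{lem:fill}.
\end{proof}

\subsection{The induction step}\label{sec:induction}

From now on nothing is given. We compute $y=x(x+a)$ once, with $a$ a parameter.

\begin{lemma}\label{lem:pairs}
For every even $e\ne6$ with $2\le e<n$, there is a template for a monic pair $\pr P_e$ of
degree $e$ whose parameters fill $[0,e]$. Its blocks can be filled in as in
Lemma~\ref{lem:fill} so that the circuit, including $y$, has $e/2$ multiplications. If
$e\ge4$, this circuit contains a Motzkin quartic.
\end{lemma}
\begin{proof}
We induct on $e$. Take $\pr P_2=y+\pr Q_2$, in which $a$ has position $2$.

\emph{The case $e=4k$.} Take $\pr P_e=\pr S_e$. By Lemma~\ref{lem:T}(a), the coefficient
of $x^{e-1}$ in each component is $2ka$. So $a$ has position $e$, and
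Lemma~\ref{lem:odd} gives the rest.

\emph{The case $e=4b+2$ with $b\ge2$ and $b\notin\{3,6,7\}$.} Take
\begin{equation}\label{eq:outer}
  \pr P_e=\pr X^2-\pr Y^2+\pr Z,
\end{equation}
where
\[
  \pr X=\pr D_{2b+1},\qquad
  (\pr Y,\pr Z)=\begin{cases}(\pr P_b,\ \pr Q_b)&b\text{ even},\\
                             (\pr D_b,\ \pr P_{b-1})&b\text{ odd}.\end{cases}
\]
These three templates have disjoint parameters, which fill $[0,2b+1]$ in $\pr X$, $[0,b]$
in $\pr Y$, and $[0,b-1]$ in $\pr Z$. Apply Lemma~\ref{lem:shift}(a) with multipliers
$2\pr X$ and $-2\pr Y$. In $\pr P_e$ the three sets fill $[2b+1,4b+2]$, $[b,2b]$ and
$[0,b-1]$, as required.

Fill in the smaller pair $\pr P_b$ or $\pr P_{b-1}$ first, and then the remaining blocks
by Lemma~\ref{lem:odd}. For $b\ge4$, the smaller pair supplies $y$ and a Motzkin quartic
to serve as $z$. For $b=2$ the only block to fill in is $B_5$, which needs no $z$ and
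supplies a Motzkin quartic itself. Now $\pr X$ costs $b$ multiplications, $\pr Y$ and
$\pr Z$ together cost $b-1$, and \eqref{eq:outer} costs $2$. The total is $2b+1=e/2$.

\emph{The cases $e=14,26,30$.} We use \eqref{eq:outer} with other ingredients. Here $z$ is
a Motzkin quartic and $\alpha'$ is a fresh parameter.
\[
\begin{array}{c|ccc|l}
e&\pr X&\pr Y&\pr Z&\text{positions, from left to right}\\ \hline
14&(B_7,\ z)&y+\pr Q_2&\pr Q_2&[8,14],\ [4,7];\ \ [2,3];\ \ [0,1]\\
26&(B_{13},\ B_7)&(B_3,\ y+\alpha')&\pr Q_2&[14,26],\ [7,13];\ \ [4,6],\ [2,3];\ \ [0,1]\\
30&\pr D_{15}&(B_7,\ z)&\pr Q_4&[15,30];\ \ [8,14],\ [4,7];\ \ [0,3]
\end{array}
\]
To verify the positions, let $G$ be a block, or $z$, or $y+\alpha'$, and let $s=\deg G$.
Counting $a$ in the last two cases, the parameters of $G$ fill $[0,s)$ in $G$. So they
fill $[s,2s)$ in $G^2$, and one position higher if $G$ is a first component. For $e=14$,
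the parameter $a$ also occurs in $\pr Y^2$, but this affects only degrees up to $4$, below
its position $7$. For $e=14$ and $e=26$ we finally add the first component of the pair to
the second. This makes the pair monic of degree $e$, and changes no position by
Lemma~\ref{lem:shift}(b).

Fill in the blocks by Lemma~\ref{lem:odd}. For $e=26$ start with $B_{13}$, which supplies
the quartic for $B_7$. Counting $y$, $z$, the blocks and \eqref{eq:outer} in this order,
the costs are $1+1+3+2=7$, then $1+(6+3+1)+2=13$, and $1+1+(7+3+1)+2=15$.
\end{proof}

\subsection{Final construction}\label{sec:final}

For odd $n\ge3$ with $n\ne7$, output $xP_{n-1}^{(1)}+P_{n-1}^{(2)}$. This has $(n+1)/2$
multiplications. It is invertible by Lemmas~\ref{lem:pairs}, \ref{lem:shift}(b),
\ref{lem:tri} and~\ref{lem:fill}.

For $n=7$ put $K=B_3$ and $V=x+v$, and output
\[
  (K+V)\bigl(x(K-V)+\sigma\bigr)+y+\tau
  \;=\;xK^2-xV^2+\sigma(K+V)+y+\tau .
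\]
The parameters $\tau,a,v,\sigma$ have positions $0,1,2,3$, and those of $K$ fill $[4,6]$.
Filling in $K$ from $y$ gives an invertible circuit with four multiplications.

For $n=1$ output $x+\tau$. For even $n$ output $xP+\tau$, where $P$ is the circuit of
degree $n-1$; this is clearly invertible. We have now proved all of
Theorem~\ref{thm:main} except the bounds on additions and height.

\section{Addition and Height Accounting}

Let $n\ge3$ be odd, so that the circuit has $M=(n+1)/2$ multiplications. Call a gate
\emph{outer} if it lies outside the gadgets of Lemma~\ref{lem:known}. The circuit is made
of the pieces below. For each piece we list its own outer multiplications $g$ and outer
additions $t$, and the number $\mu$ of gadgets of Lemma~\ref{lem:known} that it calls
directly.
\begin{center}
\begin{tabular}{lccc@{\qquad}lccc}
\toprule
piece&$g$&$t$&$\mu$&piece&$g$&$t$&$\mu$\\
\midrule
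even step&2&8&$\le2$&$\pr P_{4b+2}$, general&2&$\le8$&$\le1$\\
odd step, $h\ge8$&4&16&$\le4$&$\pr P_{14}$&4&15&0\\
odd step, $h=4$&3&11&1&$\pr P_{26}$&3&9&1\\
Lemma~\ref{lem:odd}, $s=4k+1$&2&8&0&$\pr P_{30}$&4&13&1\\
Lemma~\ref{lem:odd}, $s=4k+3\ge7$&3&8&0&final output&1&1&0\\
$\pr P_2$&1&3&0&septic&3&7&1\\
$\pr P_{4k}$&2&7&0&&&&\\
\bottomrule
\end{tabular}
\end{center}
The entries are read off the definitions: a difference of squares takes two additions per
component, and a Motzkin quartic takes five in all. In the odd step with $h=4$, we spend
seven additions on $\pr H_8$, one on $F^{(1)}$, one on $F^{(2)}=F^{(1)}+k\rho$, and two on
adding $\pr C$.

Every row has $t\le4g$ and $\mu\le g$, and the last two rows on the right have
$t\le4g-3$. Let $g$ now be the total number of outer multiplications, and let the gadgets
have $M_1,M_2,\dots$ multiplications. There are at most $g$ gadgets, and
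$\sum_iM_i=M-g$. By Lemma~\ref{lem:known}, the number $A$ of additions satisfies
\begin{equation}\label{eq:adds}
  A\le4g-3+\sum_i\frac{5M_i+1}2\le\min\Bigl\{4M-3,\ \tfrac52M+2g-3\Bigr\}.
\end{equation}

It remains to bound $g$ and the height. Write $\lg s=\lfloor\log_2s\rfloor$.

\begin{lemma}\label{lem:size}
In our circuits, the gadget of degree $s$ from Lemma~\ref{lem:odd} has at most $4\lg s$
outer multiplications and height at most $2\lg s$. The pair $\pr P_e$ has at most
$2(\lg e)^2$ outer multiplications and height at most $2\lg e$.
\end{lemma}
\begin{proof}
The wire $y$ has height $1$, and every Motzkin quartic has height $2$. By induction and
Lemma~\ref{lem:known}, in the $T$ recursion $\pr H_h$ and $\pr Q_h$ have height at most
$\log_2h$. The pair $\pr T_{k,4}$ takes $\lg k$ steps. Its last $\pr H_h$ has height at
most $2+\lg k$, and each odd step adds one. So it has height at most $2+2\lg k$, and at
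most $4\lg k$ outer multiplications in its steps. For $s\in\{4k+1,4k+3\}$ we have
$\lg s=\lg k+2$, and Lemma~\ref{lem:odd} adds at most $3$ to the count and $2$ to the
height. The case $s=3$ is immediate.

Put $\ell=\lg e$. The claim is clear for $e=2$, and for $e=4k$ it follows from the bounds
on $\pr T_{k,4}$. In the general case of \eqref{eq:outer} we have $\lg(2b+1)=\ell-1$ and
$\lg b\le\ell-2$. By induction the height is at most $1+2(\ell-1)$, and the count is at
most
\[
  2+4(\ell-1)+4(\ell-2)+2(\ell-2)^2=2\ell^2-2 .
\]
For $e=14,26,30$ the counts are at most $12,23,24$ and the heights at most $5,7,7$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
For odd $n\ge3$ we have $\lg(n-1)\le L-1$. By Lemma~\ref{lem:size}, the height is at most
$2L-1$ and $g\le2(L-1)^2+1$. Both bounds also hold for the septic, which has height $4$
and $g=3$. Now \eqref{eq:adds} gives $A\le2n-1$ and
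\[
  A\le\tfrac54n+4(L-1)^2+\tfrac14\le\tfrac54n+4L^2 .
\]
The cases $n=1,2$ are immediate. For even $n\ge4$, passing from degree $n-1$ to degree $n$
adds one multiplication, one addition and one to the height, which stays within all the
stated bounds.
\end{proof}

\end{document}
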